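\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\cge}{\succcurlyeq}
\newcommand{\core}{\mathsf{core}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Rad}{\mathsf{Rad}}
\newcommand{\proj}{\mathsf{(proj)}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}

\title{A short proof of the Benson--Symonds theorem on tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

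\begin{document}

\begin{abstract}
For a modular representation $M$ of a finite group $G$, let
$\gamma_G(M)$ be the exponential growth rate of the non-projective
part of $M^{\otimes n}$. We give a short, self-contained proof of the
theorem of Benson and Symonds describing this invariant. The main
simplification is a one-page proof, by linear algebra, of Dade's
classification of endotrivial modules for elementary abelian groups.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of a known theorem. The theorem is
due to Benson and Symonds \cite{BS}, and concerns how much of a large
tensor power fails to be projective. Throughout, $G$ denotes a finite
group and $k$ a field of characteristic $p>0$. Modules are finite
dimensional, and tensor products are taken over $k$.

\begin{defn}
The \emph{core} $\core_G(M)$ of a $kG$-module $M$ is what remains
after removing a maximal projective summand. We set
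\[ \|M\|=\|M\|_G=\dim\core_G(M),\qquad
\cc_n(M)=\|M^{\otimes n}\|,\qquad
\gamma_G(M)=\limsup_{n\to\infty}\sqrt[n]{\cc_n(M)}. \]
We call $M$ \emph{endotrivial} if $M\otimes M^*\cong k\oplus\proj$,
where $\proj$ stands for some projective module. We call $M$
\emph{$p$-faithful} if $M\ne0$ and every element of order $p$ acts
non-trivially.
\end{defn}

As usual, $\Omega M$ is the kernel of a projective cover,
$\Omega^{-1}M$ is the cokernel of an injective hull, $\Omega^0M$ is
the core, and $mM$ is a direct sum of $m$ copies of $M$. Here is
Theorem~1.2 of \cite{BS}, with its original numbering.

\begin{theorem}[Benson, Symonds]\label{th:main}
Let $M$ and $N$ be $kG$-modules. In \textup{(v)}, \textup{(xii)} and
\textup{(xviii)}, assume that $p$ divides $|G|$.
\begin{enumerate}
\item The sequence $\sqrt[n]{\cc_n(M)}$, $n\ge1$, has $\gamma_G(M)$
as both its limit and its infimum.
\item $0\le\gamma_G(M)\le\dim M$.
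\item $\gamma_G(M)<\dim M$ exactly when $M$ is $p$-faithful.
\item $\gamma_G(M)=0$ for projective $M$, and $\gamma_G(M)\ge1$ for
all other $M$.
\item $\gamma_G(M)=1$ exactly when $M$ is endotrivial.
\item $\gamma_G(M)\ge\sqrt2$ unless $M$ is projective or endotrivial.
\item $\gamma_G(M)=\sqrt2$ implies
$M\otimes M^*\otimes M\cong 2M\oplus\proj$.
\item $\gamma_G(M^*)=\gamma_G(M)$.
\item On any term of a short exact sequence, $\gamma_G$ is at most
the sum of its values on the other two terms.
\item $\max\{\gamma_G(M),\gamma_G(N)\}\le\gamma_G(M\oplus N)
\le\gamma_G(M)+\gamma_G(N)$.
\item $\gamma_G(mM)=m\gamma_G(M)$.
\item $\gamma_G(k\oplus M)=1+\gamma_G(M)$.
\item $\gamma_G(M\otimes N)\le\gamma_G(M)\gamma_G(N)$.
\item $\gamma_G(M^{\otimes m})=\gamma_G(M)^m$ for $m\ge1$.
\item $\gamma_G(\Omega M)=\gamma_G(M)$.
\item $\gamma_H(M)\le\gamma_G(M)$ for every subgroup $H$.
\item $\gamma_G(M)=\max_E\gamma_E(M)$, with $E$ ranging over the
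elementary abelian $p$-subgroups.
\item $\gamma_G(\Omega^nM)=1$ whenever $\dim M=1$ and $n\in\bZ$.
\end{enumerate}
\end{theorem}

The hypothesis in (xii) is necessary, and is imposed in \S4 of
\cite{BS}. When $p$ does not divide $|G|$, every module is projective,
$\gamma_G=0$, and there is nothing to prove. So we assume from now on
that $p$ divides $|G|$.

Part (xvii) is Corollary~\ref{co:E}. Parts (ix), (xv) and (xviii) are
Proposition~\ref{pr:Omega}, part (iii) is
Proposition~\ref{pr:faithful}, and parts (v)--(vii) are
Theorem~\ref{th:small}. The remaining parts are formal, and are
collected in Propositions~\ref{pr:formal} and~\ref{pr:ses}, which
follow \cite{BS} with some shortcuts. For completeness,
Section~\ref{se:species} deduces the companion theorem on species,
Theorem~1.3 of \cite{BS}, by the original method.

The depth of Theorem~\ref{th:main} lies in the parts that are not
formal. For these, \cite{BS} quotes five results: Dade's
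classification of endotrivial modules \cite{Dade}, Carlson's bound on
the dimension of the core \cite{Carlson81}, the polynomial growth of
minimal resolutions, the theorem of Bryant and Kov\'acs \cite{BK}, and
a theorem of Benson and Carlson on trivial summands \cite{BC}.
Benson's memoir \cite{Benson} derives the formal parts, (vi), and
(vii) for non-endotrivial $M$ from axioms for a representation ring,
but its \S4.4 reaches (v) and (xvii) by the original route. We assume
none of the five results. Nor do we use finite generation of
cohomology, Serre's theorem on products of Bocksteins, or varieties
for modules. Three short arguments take their place.

The first, and the main one, proves Dade's theorem. An endotrivial
module does not change when the action of one generator $g-1$ is
rescaled. The eigenspaces of the resulting isomorphism grade the
module, and inspection of the extreme degrees shows that one of its
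syzygies is one dimensional. The rigidity used here is an idea of
Dade; see Carlson and Nakano \cite[\S\S2,\,4]{CN}. Passing from
rigidity to gradings is a familiar principle (compare Rouquier
\cite{Rouquier}), and the comparison of degrees is in the spirit of
Adams and Priddy \cite{AP}. We do not know of an earlier proof of
Dade's theorem that combines them. For other approaches, see Carlson
\cite{Carlson80} in rank two, Carlson and Th\'evenaz \cite{CT}, and
Mathew \cite{Mathew}.

The second obtains Carlson's bound from an action without fixed points
on a lens space. This is one step of Quillen's method of flag manifolds
\cite{Quillen}, which is also used in \cite{MNN}. What it produces is a
form of Carlson's filtration theorem \cite{Carlson00}.

The third proves (vi) and (vii) together. We separate cases according
to whether $(\dim M)^2=1$ in $k$, instead of whether $\dim M=0$ in
$k$. This removes the need for \cite{BC} and for any reduction to
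indecomposable modules. The spectral radius computation in \S12 of
\cite{BS} is replaced by the inequality $9>2^3$.

The background we assume is standard. It consists of basic module
theory for $kG$, Fekete's lemma, the three facts listed at the start
of Section~\ref{se:E}, and, in Section~\ref{se:species} only,
Gelfand's formula.

\section{The Dimension of the Core}

We start with the properties of $\|M\|$. Recall that projective
$kG$-modules are injective, and that projectivity is preserved by
duality, restriction, induction, and tensoring with any module. In
particular, $\gamma_G(M)$ depends only on the core of $M$. We write
$\nu_G=\sum_{g\in G}g$, and $M\cge N$ means that $N$ is isomorphic to
a direct summand of $M$.

\begin{lemma}\label{le:norm}
Let $M$ and $N$ be $kG$-modules, and let $H\le G$.
\begin{enumerate}
\item[(a)] $\|M\oplus N\|=\|M\|+\|N\|$, $\|M\otimes N\|\le\|M\|\|N\|$
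and $\|M^*\|=\|M\|$.
\item[(b)] $\|M\|_H\le\|M\|_G$ and
$\|k[G/H]\otimes M\|_G\le|G:H|\,\|M\|_H$.
\item[(c)] If $0\to M_1\to M_2\to M_3\to0$ is exact then
$\|M_2\|\le\|M_1\|+\|M_3\|$.
\item[(d)] If $G$ is a $p$-group then $\|M\|=\dim M-|G|\dim\nu_GM$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow from the facts just recalled, since
$k[G/H]\otimes M$ is induced from the restriction of $M$. In (c), a
projective summand of $M_1$ splits off $M_2$ by injectivity, and a
projective summand of $M_3$ then splits off the quotient. In (d), the
socle of $kG$ is $k\nu_G$, so a vector not killed by $\nu_G$ generates
a free summand. Thus $\nu_G$ kills the core, and it has rank one on
$kG$.
\end{proof}

The maps in the next proof are those of Auslander and Carlson
\cite[Proposition~4.9]{AC}.

\begin{lemma}\label{le:MMM}
Let $d$ be the image of $\dim M$ in $k$. Then
$M\otimes M^*\otimes M\cge M$. If $d^2\ne1$ then
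$M\otimes M^*\otimes M\cge2M$, and if $d\ne0$ then
$M\otimes M^*\cge k$.
\end{lemma}
\begin{proof}
Let $e_i$ and $f_i$ be dual bases. There are two maps
$M\to M\otimes M^*\otimes M$, sending $v$ to
$\sum_iv\otimes f_i\otimes e_i$ and to $\sum_ie_i\otimes f_i\otimes v$.
There are two maps back, sending $v\otimes f\otimes w$ to $f(v)w$ and
to $f(w)v$. The four composites form the matrix
$\left(\begin{smallmatrix}1&d\\d&1\end{smallmatrix}\right)$, which
gives the first two claims. For the third, evaluation takes the
invariant vector $\sum_ie_i\otimes f_i$ to $d$.
\end{proof}

\begin{prop}\label{pr:formal}
Parts \textup{(i), (ii), (iv), (viii), (xi), (xiii), (xiv)} and
\textup{(xvi)} of Theorem~\ref{th:main} hold.
\end{prop}
\begin{proof}
Fekete's lemma \cite{Fekete} says that if $0\le c_{m+n}\le c_mc_n$ for
all $m,n\ge1$, then $\sqrt[n]{c_n}$ converges to its infimum. By
Lemma~\ref{le:norm}\,(a) it applies to $\cc_n(M)$. This gives (i), and
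passing to a subsequence gives (xiv). Parts (ii), (viii), (xi), (xiii)
and (xvi) follow by applying Lemma~\ref{le:norm}\,(a),\,(b) to $n$th
tensor powers and taking $n$th roots.

For $n\ge2$, Lemma~\ref{le:MMM} gives
$M^{\otimes n}\otimes M^*\cge M^{\otimes(n-1)}$. So if $M$ is not
projective then, by induction, $\cc_n(M)\ge1$ for all $n$. If $M$ is
projective then $\cc_n(M)=0$ for $n\ge1$. This proves (iv).
\end{proof}

\begin{prop}\label{pr:ses}
If $0\to M_1\to M_2\to M_3\to0$ is exact then
$\gamma_G(M_2)\le\gamma_G(M_1)+\gamma_G(M_3)$. Moreover, parts
\textup{(x)} and \textup{(xii)} of Theorem~\ref{th:main} hold.
\end{prop}
\begin{proof}
Given $a>\gamma_G(M_1)$ and $b>\gamma_G(M_3)$, choose $A$ such that
$\cc_i(M_1)\le Aa^i$ and $\cc_i(M_3)\le Ab^i$ for all $i\ge0$.
Filtering each factor of $M_2^{\otimes n}$ and using
Lemma~\ref{le:norm}\,(a),\,(c), we obtain
\[ \cc_n(M_2)\le\sum_{i=0}^n\binom ni\cc_i(M_1)\cc_{n-i}(M_3)
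\le A^2(a+b)^n. \]
This proves the first claim, and the upper bounds in (x) and (xii).
The lower bound in (x) is clear. The one in (xii) follows from (i),
because
\[ \cc_n(k\oplus M)=\sum_{i=0}^n\binom ni\cc_i(M)
\ge\sum_{i=0}^n\binom ni\gamma_G(M)^i=(1+\gamma_G(M))^n. \qedhere \]
\end{proof}

\section{Elementary Abelian Subgroups}\label{se:E}

In this section we use three standard facts. Let $\mu\le\bC^\times$ be
the group of $p$th roots of unity, and let $D^b(kG)$ be the bounded
derived category.

\begin{enumerate}
\item[(A)] Let $m$ be odd. The lens space $L=S^m/\mu$ has
$H_m(L;k)\cong k$. The map $L\to B\mu$ classifying the cover $S^m\to L$
is the inclusion of the $m$-skeleton in $S^\infty/\mu$, and it induces
an isomorphism on $H^m(-;k)$. See \cite[Example~2.43]{Hatcher}.
\item[(B)] If $G$ acts on a finite cell complex $L$, permuting the
cells, and $C$ is the cellular chain complex over $k$, then
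$H^m(EG\times_GL;k)\cong\Hom_{D^b(kG)}(C,k[m])$. Restriction to the
fibre $L$ corresponds to forgetting the action. See
\cite[\S VII.7]{Brown}.
\item[(C)] There is a triangulated functor from $D^b(kG)$ to the stable
module category which takes each module to itself. In the stable
category the shift is $\Omega^{-1}$, isomorphic objects have isomorphic
cores, and every triangle comes from a short exact sequence. See
\cite[\S2]{Rickard}.
\end{enumerate}

\begin{theorem}[Carlson \cite{Carlson81}]\label{th:Carlson}
For some constant $B$ independent of $M$, we have
$\|M\|_G\le B\max_E\|M\|_E$, with $E$ ranging over the elementary
abelian $p$-subgroups of $G$.
\end{theorem}
\begin{proof}
For a Sylow $p$-subgroup $P$ we have $k[G/P]\cge k$, and so
$\|M\|_G\le|G:P|\,\|M\|_P$. By induction on $|G|$, it therefore
suffices to take a $p$-group $G$ which is not elementary abelian, and
to bound $\|M\|_G$ by a constant times $\max_{H<G}\|M\|_H$.

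Since $G$ does not embed in a power of $\mu$, it has an irreducible
complex representation $V$ on which it does not act by scalars from
$\mu$. Irreducible representations of $p$-groups are monomial, so in a
suitable basis $G$ permutes the coordinates and multiplies them by
$|G|$th roots of unity. The unit sphere $S^m\subset V$ is the join of
the coordinate circles. Cutting these circles at the $|G|$th roots of
unity gives a triangulation invariant under $G\times\mu$, and hence a
cell structure on $L=S^m/\mu$ whose cells are permuted by $G$.

There is no fixed point in $L$. Indeed, if $Gv\subseteq\mu v$ then
$V=\bC v$ by irreducibility, and $G$ acts through $\mu$. The stabiliser
of a cell fixes its barycentre, so it is a proper subgroup. A $p$-group
has only the trivial one dimensional module over $k$, so orientations
of cells play no role. Thus each term of the chain complex
$C=(C_m\to\dots\to C_0)$ of $L$ is a sum of modules $k[G/H]$ with
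$H<G$.

The kernel $H_m(L;k)$ of $C_m\to C_{m-1}$ is one dimensional, hence
trivial, and so we have a chain map $z\colon k[m]\to C$. The cover
$S^m\to L$ extends to the principal $\mu$-bundle
$EG\times_GS^m\to EG\times_GL$. Pull back a generator of $H^m(B\mu;k)$
along its classifying map. By (B), the result is a morphism
$u\colon C\to k[m]$, and by (A), the scalar $u\circ z$ is non-zero.
Therefore $k$ is a direct summand of $C[-m]$ in $D^b(kG)$.

Now filter $C[-m]$ by its terms and apply (C). We find that $k$ is
stably a summand of an iterated extension of the modules
$\Omega^{m-i}k\otimes C_i$, for $0\le i\le m$. Tensoring with $M$ and
using Lemma~\ref{le:norm} gives
\[ \|M\|_G\le\sum_{i=0}^m\|\Omega^{m-i}k\|\,\|C_i\otimes M\|
\le\Bigl(\sum_{i=0}^m\|\Omega^{m-i}k\|\dim C_i\Bigr)
\max_{H<G}\|M\|_H. \qedhere \]
\end{proof}

\begin{cor}\label{co:E}
Part \textup{(xvii)} of Theorem~\ref{th:main} holds.
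\end{cor}
\begin{proof}
Apply the theorem to $M^{\otimes n}$ and take $n$th roots. The reverse
inequality is (xvi).
\end{proof}

\section{Syzygies and Faithful Modules}

With Corollary~\ref{co:E} available, the next four parts become
explicit calculations.

\begin{prop}\label{pr:Omega}
Parts \textup{(ix), (xv)} and \textup{(xviii)} of
Theorem~\ref{th:main} hold.
\end{prop}
\begin{proof}
The core of $(\Omega k)^{\otimes n}$ is $\Omega^nk$. For
$E=(\bZ/p)^r$, the tensor product of the periodic resolutions for the
$r$ factors is a free resolution of $k$ whose $n$th term has rank at
most $(n+1)^r$. Thus $\gamma_E(\Omega k)\le1$. Restriction commutes
with $\Omega$ up to projective summands, so (xvii) and (viii) give
$\gamma_G(\Omega^{\pm1}k)\le1$. Since $\Omega^{\pm1}M$ is the core of
$\Omega^{\pm1}k\otimes M$, part (xiii) shows that neither $\Omega$ nor
$\Omega^{-1}$ increases $\gamma_G$. They are mutually inverse on cores,
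so both preserve it. This is (xv), and (xviii) follows using (ii) and
(iv).

For (ix), let $0\to M_1\to M_2\to M_3\to0$ be exact.
Proposition~\ref{pr:ses} bounds $\gamma_G(M_2)$. Pulling back a
projective cover of $M_3$ gives an exact sequence
$0\to\Omega M_3\to M_1\oplus\proj\to M_2\to0$, so the same proposition
and (xv) bound $\gamma_G(M_1)$. Duality then bounds $\gamma_G(M_3)$.
\end{proof}

\begin{prop}\label{pr:faithful}
Part \textup{(iii)} of Theorem~\ref{th:main} holds.
\end{prop}
\begin{proof}
The case $M=0$ is clear. If an element $g$ of order $p$ acts trivially
then $\gamma_G(M)\ge\gamma_{\langle g\rangle}(M)=\dim M$.

Suppose that $M$ is $p$-faithful. By (xvii) we may take $G$ to be a
non-trivial $p$-group. Each $g\ne1$ acts as a non-identity unipotent
matrix, so not as a scalar. We can therefore choose $v_g\in M$ and
$f_g\in M^*$ with $f_g(v_g)=1$ and $f_g(gv_g)=0$. Put $n=|G|-1$,
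$v=\bigotimes_{g\ne1}v_g$ and $f=\bigotimes_{g\ne1}f_g$. Then
$f(\nu_Gv)=1$, so $\nu_GM^{\otimes n}\ne0$. By (i) and
Lemma~\ref{le:norm}\,(d), we have
$\gamma_G(M)^n\le\cc_n(M)<(\dim M)^n$.
\end{proof}

\section{Endotrivial Modules}

Restrictions and syzygies of endotrivial modules are endotrivial. Over
a group of order divisible by $p$, the core of an endotrivial module is
indecomposable. For it is non-zero, and if it were $A\oplus B$ with
$A,B\ne0$, then $A\otimes A^*$ and $B\otimes B^*$ would both be
non-projective by Lemma~\ref{le:MMM}, whereas their direct sum is a
summand of $k\oplus\proj$.

In this section $G=H\times\langle g\rangle$ is a $p$-group, with $g$ of
order $p$. Setting $x=g-1$, we have
\[ kG=kH[x]/(x^p),\qquad \nu_G=\nu_Hx^{p-1}. \]
We grade the algebra $kG$ by placing $kH$ in degree zero and $x$ in
degree one. So a graded module is a direct sum of $kH$-modules $N_i$,
$i\in\bZ$, with $xN_i\subseteq N_{i+1}$.

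\begin{lemma}\label{le:grading}
Suppose that $k$ is algebraically closed and not algebraic over
$\bF_p$. Then every indecomposable endotrivial $kG$-module $N$ admits a
grading.
\end{lemma}
\begin{proof}
For $t\in k$, let $N^t$ be the $kG$-module obtained from $N$ by letting
$x$ act as $tx$, with the action of $H$ unchanged. The matrix of
$\nu_G$ on $N^*\otimes N^t$ is polynomial in $t$. So for all but
finitely many $t$, its rank is at least its rank at $t=1$. Fix such a
$t$, transcendental over $\bF_p$. By Lemma~\ref{le:norm}\,(d), the
number $\|N^*\otimes N^t\|$ is at most $1$, and is congruent to $1$
modulo $|G|$. Hence $N^*\otimes N^t\cong k\oplus\proj$. Tensoring with
$N$ shows that $\core_G(N^t)\cong N$, and comparing dimensions gives
$N^t\cong N$.

We thus have an automorphism $\phi$ of the $kH$-module $N$ with
$\phi x=tx\phi$. Its generalised eigenspaces $N(\lambda)$ are
$kH$-submodules, and $xN(\lambda)\subseteq N(t\lambda)$. Since $N$ is
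indecomposable, the eigenvalues lie in a single coset
$\lambda\langle t\rangle$ in $k^\times$. Since $t$ has infinite order,
$N_i=N(t^i\lambda)$ defines a grading.
\end{proof}

\begin{theorem}[Dade \cite{Dade}, for abelian $G$]\label{th:Dade}
If $M$ is an endotrivial module for the $p$-group
$G=H\times\langle g\rangle$, then $\Omega^jM\cong k$ for some
$j\in\bZ$.
\end{theorem}
\begin{proof}
If $H=1$ then the core of $M$ is a Jordan block whose size $a$
satisfies $a^2\equiv1\pmod p$, so it is $k$ or $\Omega k$. Assume that
$H\ne1$. The conclusion says that $\|\Omega^jM\|=1$, and by
Lemma~\ref{le:norm}\,(d) this is unaffected by extending the field. So
by Lemma~\ref{le:grading} we may assume that $M$ is indecomposable and
graded.

A graded endotrivial module $N$ has two invariants, which come from the
indecomposability of its cores over $H$ and over $\langle g\rangle$.
First, there is exactly one degree $b(N)$ in which $N_i$ is not free
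over $kH$. Second, as a graded $k[x]/(x^p)$-module, $N$ is a direct sum
of Jordan blocks, each occupying an interval of degrees, and exactly
one block has size less than $p$. Let $I(N)$ be its interval.

A projective cover of a graded module can be graded, by lifting a
homogeneous basis of $N/\Rad N$, and dually so can an injective hull.
This gives gradings on all the $\Omega^jM$, with graded exact sequences
\[ 0\to\Omega^{j+1}M\to F\to\Omega^jM\to0\qquad(j\in\bZ) \]
in which $F$ is graded free. Each $F_i$ is free over $kH$, so
$b=b(\Omega^jM)$ is independent of $j$. On the other hand, the block
with interval $[u,v]$ is covered by the free block with interval
$[u,u+p-1]$. So Schanuel's lemma for graded $k[x]/(x^p)$-modules shows
that
\[ I(\Omega^jM)=[u,v]\quad\Longrightarrow\quad
I(\Omega^{j+1}M)=[v+1,u+p-1]. \]
The intervals $I(\Omega^jM)$ are therefore non-empty and consecutive,
and so they cover $\bZ$. Choose $N=\Omega^jM$ such that $b$ lies in
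$I(N)=[u,v]$. As $N$ has no free summand, we have $\nu_GN=0$.

We claim that $N$ is zero in degrees outside $[u,v]$. If its lowest
degree $\ell$ were less than $u$, then $N_\ell$ would be free over $kH$
and spanned by generators of free Jordan blocks. So $x^{p-1}$ would be
injective on it, and $\nu_GN_\ell=x^{p-1}\nu_HN_\ell\ne0$. If its
highest degree $h$ were greater than $v$, then $N_h$ would be free over
$kH$ and spanned by socles of free Jordan blocks. So
$N_h\subseteq x^{p-1}N$, and $\nu_GN\supseteq\nu_HN_h\ne0$. This proves
the claim.

The interval $[u,v]$ is too short to contain a free Jordan block.
Hence $N$ is a single block, and each $N_i$ with $u\le i\le v$ is one
dimensional. None of these is free over $kH$, so $u=v=b$ and
$N\cong k$.
\end{proof}

\begin{eg}
Let $G=\bZ/2\times\bZ/2$, so that $kG=k[x,y]/(x^2,y^2)$ with $y$ in
degree zero. The module $\Omega k$ has basis $y$ in degree zero and
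$x$, $xy$ in degree one. Thus $b(\Omega k)=0$ and $I(\Omega k)=\{1\}$.
In general $b(\Omega^nk)=0$ and $I(\Omega^nk)=\{n\}$, so the two
invariants together recover $n$.
\end{eg}

\section{Modules with $\gamma_G(M)\le\sqrt2$}

We return to an arbitrary group $G$ of order divisible by $p$. In this
section we abbreviate tensor products by juxtaposition. Parts (viii)
and (xiii) give
\begin{equation}\label{eq:square}
\gamma_G(MM^*)\le\gamma_G(M)^2.
\end{equation}
Our lower bounds come from the following observation: if $S$ is not
projective, then
\begin{equation}\label{eq:growth}
T^jS\cge aS\quad\Longrightarrow\quad\gamma_G(T)^j\ge a.
\end{equation}
Indeed, iterating gives $T^{jn}S\cge a^nS$, so that
$\cc_{jn}(T)\|S\|\ge a^n\|S\|$. The module $S$ used in the next proof
is taken from \S12 of \cite{BS}.

\begin{prop}\label{pr:gap}
Suppose that $M$ is not projective. Let $T=MM^*$, and let $d$ be the
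image of $\dim M$ in $k$.
\begin{enumerate}
\item[(a)] If $d^2\ne1$ then $\gamma_G(T)\ge2$, and the inequality is
strict unless $TM\cong2M\oplus\proj$.
\item[(b)] If $d^2=1$ and $M$ is not endotrivial then
$\gamma_G(T)\ge1+\sqrt2$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) By Lemma~\ref{le:MMM} we can write $TM\cong2M\oplus X$, and then
\eqref{eq:growth} gives $\gamma_G(T)\ge2$. Suppose that $X$ is not
projective, and put $S=XM^*$. Tensoring the decomposition with $M^*$,
and its dual with $X$, we get
\[ T^2\cong2T\oplus S,\qquad TS\cong2S\oplus XX^*. \]
Since $XX^*X\cge X$, the module $XX^*$ is not projective, and hence
neither is $S$. For the same reason, $T^2XX^*\cge SXX^*\cge S$.
Therefore
\[ T^3S\cong2T^2S\oplus T^2XX^*\cge8S\oplus S, \]
and \eqref{eq:growth} gives $\gamma_G(T)^3\ge9>2^3$.

(b) By Lemma~\ref{le:MMM} we have $T\cong k\oplus Y$. The module $Y$ is
not projective, and its dimension is $d^2-1=0$ in $k$. So (a) applies
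to $Y$, and with \eqref{eq:square} it gives $\gamma_G(Y)\ge\sqrt2$. Now
use (xii).
\end{proof}

\begin{theorem}\label{th:small}
Parts \textup{(v), (vi)} and \textup{(vii)} of Theorem~\ref{th:main}
hold.
\end{theorem}
\begin{proof}
If $M$ is projective then $\gamma_G(M)=0$. If $M$ is endotrivial, then
Theorem~\ref{th:Dade} and (xviii) give $\gamma_E(M)=1$ for every
elementary abelian $p$-subgroup $E\ne1$, so $\gamma_G(M)=1$ by (xvii).
For any other $M$, Proposition~\ref{pr:gap} and \eqref{eq:square} give
$\gamma_G(M)^2\ge2$, with strict inequality unless
$MM^*M\cong2M\oplus\proj$. All three parts follow.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{Species}\label{se:species}

Let $a(G)$ be the Green ring, formed from the isomorphism classes $[M]$
of $kG$-modules under direct sum and tensor product. A
\emph{core-bounded species} is a ring homomorphism
$s\colon a(G)\to\bC$ satisfying $|s([M])|\le\|M\|$ for every module $M$.

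\begin{theorem}[Benson, Symonds]
Let $M$ be a $kG$-module. Every core-bounded species satisfies
$|s([M])|\le\gamma_G(M)$, and at least one satisfies
$s([M])=\gamma_G(M)$.
\end{theorem}
\begin{proof}
The first claim follows from $|s([M])|^n\le\cc_n(M)$.

For the second, take the quotient of $\bC\otimes_\bZ a(G)$ by the span
of the projectives. Complete it in the norm
$\|\sum a_i[M_i]\|=\sum|a_i|\dim M_i$, where the $M_i$ are distinct
non-projective indecomposables. By Lemma~\ref{le:norm}\,(a), the result
is a commutative unital Banach algebra $A$. Gelfand's formula
\cite[Chapters~17--18]{Lax} says that for $a\in A$, the maximum of
$|s(a)|$ over the algebra homomorphisms $s\colon A\to\bC$ exists and
equals $\lim\sqrt[n]{\|a^n\|}$. This is at most $\|a\|$, so each such
$s$ gives a core-bounded species. Taking $a=[k\oplus M]$ and using
(xii), we find one with $|1+s([M])|=1+\gamma_G(M)$. Since
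$|s([M])|\le\gamma_G(M)$, this forces $s([M])=\gamma_G(M)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
J.~F. Adams and S.~B. Priddy, \emph{Uniqueness of $BSO$}, Math.\ Proc.\
Cambridge Philos.\ Soc. \textbf{80} (1976), 475--509.

\bibitem{AC}
M.~Auslander and J.~F. Carlson, \emph{Almost-split sequences and group
rings}, J.~Algebra \textbf{103} (1986), 122--140.

\bibitem{Benson}
D.~J. Benson, \emph{Modular representation theory and commutative Banach
algebras}, Mem.\ Amer.\ Math.\ Soc. \textbf{298} (2024), no.~1488;
arXiv:2008.13155.

\bibitem{BC}
D.~J. Benson and J.~F. Carlson, \emph{Nilpotent elements in the Green
ring}, J.~Algebra \textbf{104} (1986), 329--350.

\bibitem{BS}
D.~J. Benson and P.~Symonds, \emph{The non-projective part of the tensor
powers of a module}, J.~London Math.\ Soc.\ (2) \textbf{101} (2020),
828--856.

\bibitem{Brown}
K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics,
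vol.~87, Springer-Verlag, 1982.

\bibitem{BK}
R.~M. Bryant and L.~G. Kov\'acs, \emph{Tensor products of representations
of finite groups}, Bull.\ London Math.\ Soc. \textbf{4} (1972), 133--135.

\bibitem{Carlson80}
J.~F. Carlson, \emph{Endo-trivial modules over $(p,p)$-groups}, Illinois
J.\ Math. \textbf{24} (1980), 287--295.

\bibitem{Carlson81}
\bysame, \emph{Dimensions of modules and their restrictions over modular
group algebras}, J.~Algebra \textbf{69} (1981), 95--104.

\bibitem{Carlson00}
\bysame, \emph{Cohomology and induction from elementary abelian
$p$-subgroups}, Quart.\ J.\ Math. \textbf{51} (2000), 169--181.

\bibitem{CN}
J.~F. Carlson and D.~K. Nakano, \emph{Endotrivial modules for finite group
schemes II}, arXiv:1104.0226.

\bibitem{CT}
J.~F. Carlson and J.~Th\'evenaz, \emph{Torsion endo-trivial modules},
Algebras and Representation Theory \textbf{3} (2000), 303--335.

\bibitem{Dade}
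E.~C. Dade, \emph{Endo-permutation modules over $p$-groups, I, II}, Ann.\
of Math. \textbf{107} (1978), 459--494; \textbf{108} (1978), 317--346.

\bibitem{Fekete}
M.~Fekete, \emph{\"Uber die Verteilung der Wurzeln bei gewissen
algebraischen Gleichungen mit ganzzahligen Koeffizienten}, Math.\ Zeit.
\textbf{17} (1923), 228--249.

\bibitem{Hatcher}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{Lax}
P.~D. Lax, \emph{Functional analysis}, John Wiley \& Sons, 2002.

\bibitem{Mathew}
A.~Mathew, \emph{Torus actions on stable module categories, Picard groups,
and localizing subcategories}, arXiv:1512.01716.

\bibitem{MNN}
A.~Mathew, N.~Naumann, and J.~Noel, \emph{Derived induction and restriction
theory}, Geom.\ Topol. \textbf{23} (2019), 541--636.

\bibitem{Quillen}
D.~Quillen, \emph{The spectrum of an equivariant cohomology ring, I}, Ann.\
of Math. \textbf{94} (1971), 549--572.

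\bibitem{Rickard}
J.~Rickard, \emph{Derived categories and stable equivalence}, J.~Pure \&
Applied Algebra \textbf{61} (1989), 303--317.

\bibitem{Rouquier}
R.~Rouquier, \emph{Automorphismes, graduations et cat\'egories
triangul\'ees}, J.\ Inst.\ Math.\ Jussieu \textbf{10} (2011), 713--751.

\end{thebibliography}
\end{document}
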